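\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The range of the higher order spectral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur, over all semi-finite von Neumann algebras, as spectral shift functions of order $p$ for perturbations in the Schatten $q$-class, $1<q\le p$. This includes Hilbert--Schmidt perturbations of unbounded operators in every order. Each such function is already produced by a commuting pair whose perturbation lies in the same class. For odd $p$ and $0<q\le p-1$, the answer is a one-sided smoothness condition, which is of Hardy--Sobolev type when $q=p-1$ and does not depend on $q$ when $q\le p-2$. We also find the sharp modulus of absolute continuity of the spectral shift measure of order $p\ge3$.
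\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra on a separable Hilbert space $\Hc$, equipped with a normal faithful semi-finite trace $\tau$. For $q>0$, the Schatten class $\Lc_q=\Lc_q(\M,\tau)$ consists of all $V\in\M$ with $\tau(|V|^q)<\infty$; these classes increase with $q$. We consider a self-adjoint operator $H_0$ affiliated with $\M$, bounded or not, a perturbation $V=V^*\in\M$, and the Taylor remainder
\[
R_{p,H_0,V}(f)=f(H_0+V)-\sum_{j=0}^{p-1}\frac1{j!}\frac{d^j}{ds^j}\bigg|_{s=0}f(H_0+sV).
\]
Here $f$ belongs to the class $\Wc_p$ of functions $f(t)=\int_\R e^{\ii xt}\,d\mu_f(x)$ with $\int_\R(1+|x|^p)\,d|\mu_f|(x)<\infty$. For $V\in\Lc_p$, the spectral shift function of order $p$ is the unique $\eta_p=\eta_{p,H_0,V}\in L^1(\R)$ such that
\begin{equation}\label{eq:trace}
\tau[R_{p,H_0,V}(f)]=\int_\R f^{(p)}(t)\eta_p(t)\,dt,\qquad f\in\Wc_p.
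\end{equation}

The functions $\eta_1$ and $\eta_2$ go back to Krein \cite{Krein} and Koplienko \cite{Kop}. Higher orders were treated for $V\in\Lc_2$ by Dykema and Skripka \cite{DS} and by Skripka \cite{Sk}. The main theorem of \cite{Sk} says that, for unbounded $H_0$ and $V\in\Lc_2$, the measure representing the left-hand side of \eqref{eq:trace} is absolutely continuous and has a bounded density given by a recursion in $p$. It assumes that $\M=\BH$, or that $\M$ is finite and a freeness condition holds; for general $\M$ it gives the trace formula of order $3$ for bounded rational $f$. Potapov, Skripka, and Sukochev \cite{PSS} later constructed $\eta_p$ for all $V\in\Lc_p$. For $\M=\BH$, Pradhan and Skripka \cite{PS} deduced from a theorem of Hein\"avaara \cite{Hei} that $\eta_p\ge0$ when $p$ is even. In the converse direction, Gesztesy, Pushnitski, and Simon \cite{GPS} showed that every non-negative Riemann integrable function of compact support occurs as $\eta_2$.

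In this paper, we replace the properties of $\eta_p$ found in \cite{Sk} by necessary and sufficient conditions. For $0<q\le p$, let $\Sc_{p,q}$ be the set of all functions $\eta_{p,H_0,V}$, where $(\M,\tau)$ and $H_0$ are arbitrary and $V\in\Lc_q(\M,\tau)$. The simplest example comes from scalars $H_0=a$, $V=b$, and is the spline
\begin{equation}\label{eq:k}
k_p(a,b;t)=\frac{(a+b-t)^{p-1}}{(p-1)!}\big(\chi_{[a,\infty)}(t)-\chi_{[a+b,\infty)}(t)\big).
\end{equation}
We prove (see Theorem \ref{thm:main}) that, for $p\ge2$ and $1<q\le p$, the set $\Sc_{p,q}$ consists exactly of the functions
\begin{equation}\label{eq:mix}
\eta(t)=\int k_p(a,b;t)\,dm(a,b),\qquad \int|b|^q\,dm(a,b)<\infty,
\end{equation}
where $m$ is a positive measure carried by a set on which $b$ is bounded. In other words, every higher order spectral shift function is that of a commuting pair with a perturbation in the same Schatten class.

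We then turn \eqref{eq:mix} into conditions on $\eta$ itself in the range $q\le p-1$, where the recursion of \cite{Sk} makes sense. For odd $p$ we do this for all $0<q\le p-1$. Under the assumption $V\in\Lc_2$ of \cite{Sk}, the result reads as follows. A real function $\eta\in L^1(\R)$ belongs to $\Sc_{3,2}$ if and only if there is a non-negative $h\in L^1(\R)$ such that
\begin{equation}\label{eq:A}
\eta(s)-\eta(t)\le(t-s)\big(h(s)+h(t)\big)\quad\text{for all $s<t$ outside a null set.}
\end{equation}
For odd $p\ge5$, it belongs to $\Sc_{p,2}$ if and only if
\begin{equation}\label{eq:C}
\eta'\ge-\sum_{n\in\Z}c_n\chi_{[n,n+1)}\quad\text{for some $c_n\ge0$ with }\sum_{n\in\Z}c_n<\infty.
\end{equation}
For even $p$ we give a direct criterion when $p-2<q\le p-1$. For even $p$ and $1<q\le p-2$, our description is \eqref{eq:mix} itself.

All these conditions are necessary in every algebra. They are sufficient in every algebra that has no minimal projections and satisfies $\tau(I)=\infty$, for instance in every factor of type II$_\infty$. Sufficiency is not claimed for $\BH$ with the standard trace.

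We also make the absolute continuity proved in \cite{Sk} quantitative (see Theorem \ref{thm:bounds}): for $p\ge3$,
\[
\int_E|\eta_p(t)|\,dt\le\frac1{p!}\,\tau\big[|V|^p-(|V|-|E|)_+^p\big].
\]
This bound is attained in every algebra. It is the higher order analog of the optimal bound of Hundertmark and Simon \cite{HS} for Krein's function.

The operator theoretic input is a positive measure on the plane attached to the pair $(H_0,V)$. Measures of this kind were discovered for matrices by Hein\"avaara \cite{Hei} and constructed in finite von Neumann algebras by P\u aunescu, R\u adulescu, and Thom \cite{PRT}. The version we need is closest to the pinching measure of Dinh, Le, and Vuong \cite{DLV} and of Dinh, Ho, and Le \cite{DHL}; we construct it in section \ref{sec:prelim}. The measure of the single pair $(H_0,V)$ expresses $\eta_p$ through the rougher splines $k_{p-2}$. To reach \eqref{eq:mix}, we average the measures of the pairs $(H_0+(1-r)V,rV)$, $0<r\le1$. The functions \eqref{eq:mix} are analyzed by real variable methods in section \ref{sec:splines}.

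Throughout, $|E|$ is the Lebesgue measure of $E$, $x_+=\max\{x,0\}$, and $\widehat g(x)=\int_\R e^{\ii xt}g(t)\,dt$. Derivatives of integrable functions, and inequalities for them, are understood in the sense of distributions, and a function $g$ is identified with the measure $g(t)\,dt$. Functions of bounded variation are taken right-continuous. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Derivatives of operator functions}

For $n\ge1$, $V\in\Lc_n$, and $x,y\in\R$, put $A=xH_0+yV$ and
\begin{equation}\label{eq:D}
D_n(x,y)=n!\int\tau\big[e^{\ii t_0A}Ve^{\ii t_1A}\cdots Ve^{\ii t_nA}\big]\,dt_1\cdots dt_n,
\end{equation}
where the integral is over the simplex $t_j\ge0$, $t_0+\dots+t_n=1$. Duhamel's formula gives $\tau[\partial_y^ne^{\ii A}]=\ii^nD_n(x,y)$, and H\"older's inequality gives $|D_n|\le\tau(|V|^n)$. Note that $D_n(0,y)=\tau(V^ne^{\ii yV})$.

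If self-adjoint operators $A_j$ affiliated with $\M$ converge to $A$ on a core of $A$, then $e^{\ii tA_j}\to e^{\ii tA}$ strongly. If also $\tau(|V_j-V|^n)\to0$, then $e^{\ii tA_j}V_j\to e^{\ii tA}V$ in the norm of $L^n(\M,\tau)$, so the corresponding integrals \eqref{eq:D} converge. In particular, $D_n$ is continuous on $\R^2$.

For $V\in\Lc_p$ and $f\in\Wc_p$, Taylor's formula with integral remainder yields the standard identity (cf.\ \cite{DS,PSS})
\[
\tau[R_{p,H_0,V}(f)]=\frac1{(p-1)!}\int_\R(\ii x)^p\int_0^1(1-s)^{p-1}D_p(x,sx)\,ds\,d\mu_f(x).
\]
Hence an integrable function $\eta_p$ satisfies \eqref{eq:trace} if and only if
\begin{equation}\label{eq:FT}
\widehat{\eta_p}(x)=\frac1{(p-1)!}\int_0^1(1-s)^{p-1}D_p(x,sx)\,ds,\qquad x\in\R.
\end{equation}

\subsection{A positive measure on the plane}

\begin{prop}[See \cite{Brown,FK}]\label{prop:brown}
Let $\tau(I)<\infty$. For invertible $X,Y\in\M$, we have $\tau(\log|XY|)=\tau(\log|X|)+\tau(\log|Y|)$. For every $T\in\M$, there is a finite positive measure $\mu_T$ on the spectrum of $T$ such that $\tau(T)=\int z\,d\mu_T(z)$ and $\tau(\log|I+sT|)=\int\log|1+sz|\,d\mu_T(z)$ for all complex $s$.
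\end{prop}

For finite $\tau$ and bounded $H_0$, the next proposition can be deduced from \cite[Theorem 8]{DHL}. We give a direct proof, which follows the idea of \cite{Hei} of integrating the logarithm of a determinant along a line.

\begin{prop}\label{prop:zeta}
Let $V$ belong to some class $\Lc_q$. There is a positive Borel measure $\zeta=\zeta_{H_0,V}$ on $\R\times(\R\setminus\{0\})$ such that
\begin{equation}\label{eq:marg}
\int\varphi(|b|)\,d\zeta(a,b)=\int_0^\infty\varphi(b)\,\tau[(|V|-b)_+]\,db
\end{equation}
for every Borel function $\varphi\ge0$, and
\begin{equation}\label{eq:zeta}
\int e^{\ii(xa+yb)}b^{n-2}\,d\zeta(a,b)=\int_0^1(1-u)u^{n-2}D_n(x,uy)\,du
\end{equation}
for all $x,y\in\R$ and every integer $n\ge2$ such that $V\in\Lc_n$.
\end{prop}

\begin{proof}
{\it Step 1.} Assume that $\tau(I)<\infty$ and $H_0$ is bounded. Put $F(x,y)=\tau[e^{\ii(xH_0+yV)}]$ and $K(x,y)=\int_0^1(1-u)D_2(x,uy)\,du$. By Taylor's formula,
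\begin{equation}\label{eq:FK}
F(x,y)=F(x,0)+\ii y\,\tau[Ve^{\ii xH_0}]-y^2K(x,y),
\end{equation}
and therefore $|K(x,y)|\le C/(1+|y|)$. We show that $K$ is positive definite.

Fix $\eps>0$, $a\in\R$, and a real $b\ne0$. Let $T=(V-b)(H_0-a-\ii\eps)^{-1}$ and $L(s)=\tau(\log|I+sT|)$ for $s\in\R$. We have
\begin{gather*}
I+sT=\big(H_0-a+s(V-b)-\ii\eps\big)(H_0-a-\ii\eps)^{-1},\\
\log|t-\ii\eps|=\log\eps+\frac12\int_\R\frac{1-e^{\ii xt}}{|x|}e^{-\eps|x|}\,dx,\qquad t\in\R.
\end{gather*}
Thus, by Proposition \ref{prop:brown},
\[
L(s)=\frac12\int_\R\frac{e^{-\eps|x|-\ii xa}}{|x|}\big(F(x,0)-e^{-\ii sxb}F(x,sx)\big)\,dx.
\]
We compute $\int_0^\infty(L(s)+L(-s))s^{-2}\,ds$ in two ways. First, we use $\mu_T$ and the identity $\int_0^\infty\log|1-s^2z^2|\,s^{-2}\,ds=\pi|\im z|$, in which the integral of the absolute value is at most $C|z|$. Second, we use the last display and substitute $y=s|x|$. This gives
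\[
\pi\int|\im z|\,d\mu_T(z)=\frac12\int_\R e^{-\eps|x|-\ii xa}\int_0^\infty\frac{G(x,y)}{y^2}\,dy\,dx,
\]
where $G(x,y)=2F(x,0)-e^{-\ii yb}F(x,y)-e^{\ii yb}F(x,-y)$. Fubini's theorem applies because $|G(x,y)|\le C\min\{y^2,1\}$ uniformly in $x$. By \eqref{eq:FK},
\begin{align*}
\frac{G(x,y)}{y^2}&=2F(x,0)\frac{1-\cos yb}{y^2}-2\tau[Ve^{\ii xH_0}]\frac{\sin yb}{y}\\
&\quad+e^{-\ii yb}K(x,y)+e^{\ii yb}K(x,-y).
\end{align*}
So the inner integral equals
\[
-\pi\sgn(b)\,\tau[(V-b)e^{\ii xH_0}]+\lim_{R\to\infty}\int_{-R}^Re^{-\ii yb}K(x,y)\,dy,
\]
and the limit is uniform in $x$. Since $\frac12\int_\R e^{-\eps|x|+\ii xt}\,dx=\im(t-\ii\eps)^{-1}$, the first term contributes $-\pi\sgn(b)\im\tau(T)$. We obtain
\begin{multline*}
\lim_{R\to\infty}\int_\R\int_{-R}^Re^{-\ii(xa+yb)}e^{-\eps|x|}K(x,y)\,dy\,dx\\
=2\pi\int\big(|\im z|+\sgn(b)\im z\big)\,d\mu_T(z)\ge0.
\end{multline*}
The bounded continuous function $e^{-\eps|x|}K(x,y)$ lies in $L^2(\R^2)$, and we have shown that its Fourier transform is non-negative almost everywhere. Hence it is positive definite, and so is its pointwise limit $K$.

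By Bochner's theorem, $K(x,y)=\int e^{\ii(xa+yb)}\,d\zeta$ for a finite positive measure $\zeta$ on $\R^2$. Setting $x=0$, we find
\[
\int\varphi(b)\,d\zeta=\int_0^1(1-u)\,\tau[V^2\varphi(uV)]\,du.
\]
This implies \eqref{eq:marg} and shows that $\zeta$ is carried by the set $0<|b|\le\|V\|$. Differentiating $K$ in $y$ gives \eqref{eq:zeta} for all $n\ge2$.

{\it Step 2.} In the general case, choose for each $l\in\Z$ projections $e_{l,j}$ of finite trace that increase, as $j\to\infty$, to the spectral projection $\chi_{[l,l+1)}(H_0)$. Put $e_j=\sum_{|l|\le j}e_{l,j}$, $H_j=e_jH_0e_j$, and $V_j=e_jVe_j$. Then $xH_j+yV_j\to xH_0+yV$ on the vectors with bounded $H_0$-spectral support, which form a core. Also, $\tau(|V_j-V|^n)\to0$ whenever $V\in\Lc_n$, $n\ge2$. For such $n$, the right-hand sides of \eqref{eq:zeta} for the pairs $(H_j,V_j)$ therefore converge pointwise to that for $(H_0,V)$, which is continuous.

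Let $\zeta_j$ be the measure provided by Step 1 in $e_j\M e_j$, and fix an even $N\ge2$ with $V\in\Lc_N$. By L\'evy's continuity theorem, the positive measures $b^{N-2}\zeta_j$ converge weakly to a finite measure. Its Fourier transform at $x=0$ shows that the integral of $\varphi(b)$ against it is $\int_0^1(1-u)u^{N-2}\tau[V^N\varphi(uV)]\,du$. Hence the limit has no mass on the line $b=0$ and has the form $b^{N-2}\zeta$, where $\zeta$ satisfies \eqref{eq:marg}.

All the measures are carried by the strip $|b|\le\|V\|$. Moreover, the generalized singular values of $V_j$ do not exceed those of $V$. So, if $V\in\Lc_n$,
\[
\sup_j\int_{|b|<\delta}|b|^{n-2}\,d\zeta_j\le\int_0^\delta b^{n-2}\tau[(|V|-b)_+]\,db\to0\quad\text{as }\delta\to0.
\]
We can therefore pass to the limit in \eqref{eq:zeta} for every such $n$.
\end{proof}

\section{Properties of splines}\label{sec:splines}

No operators appear in this section. We study positive superpositions of the splines $k_p(a,b)=k_p(a,b;\cdot)$ defined in \eqref{eq:k}. The spline $k_p(a,b)$ vanishes outside the closed interval $J(a,b)$ with endpoints $a$ and $a+b$, and it has the sign of $b^p$. For bounded continuous $g$,
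\begin{equation}\label{eq:kint}
\int_\R g(t)k_p(a,b;t)\,dt=\frac{b^p}{(p-1)!}\int_0^1(1-s)^{p-1}g(a+sb)\,ds.
\end{equation}
In particular, the $L^1$-norm of $k_p(a,b)$ is $|b|^p/p!$. Furthermore,
\begin{equation}\label{eq:kder}
k_1(a,b)'=\delta_a-\delta_{a+b},\qquad
k_p(a,b)'=\frac{b^{p-1}}{(p-1)!}\,\delta_a-k_{p-1}(a,b)\quad(p\ge2).
\end{equation}

\begin{defi}
Let $0<q\le p$. We denote by $\Cc_{p,q}\subset L^1(\R)$ the set of functions $\int k_p(a,b)\,dm(a,b)$, where $m$ is a positive Borel measure carried by a set $\{0<|b|\le B\}$ with $B<\infty$, and $\int|b|^q\,dm<\infty$. We call $\int|b|^q\,dm$ the \emph{cost} of the representation.
\end{defi}

Every representation constructed in this section has $|b|\le8$. Sums and integrals of them thus stay in $\Cc_{p,q}$ as long as the total cost is finite.

\subsection{Odd orders}

Given a bounded interval $J$, we call a real function $\alpha\in L^1(\R)$ a \emph{$J$-atom} if it vanishes outside $\overline J$ and $\alpha'\ge-1$. Equivalently, $\alpha'=\mu-\chi_J$, where $\mu$ is a positive measure on $\overline J$ of mass $|J|$. The proof of the next lemma is Doeblin's minorization argument from the theory of Markov chains.

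\begin{lemma}\label{lem:atom}
Let $p\ge3$ be odd. Every $J$-atom equals $\int k_p(a,b)\,dm$, where $m\ge0$ is carried by $\{|J|\le|b|\le4|J|\}$ and has mass at most $C|J|^{2-p}$. In particular, the cost is at most $C|J|^{q-p+2}$. The constants depend only on $p$.
\end{lemma}

\begin{proof}
Since $k_p(c+\ell a,\ell b;c+\ell t)=\ell^{p-1}k_p(a,b;t)$ for $\ell>0$, we may assume that $J=[-\frac12,\frac12]$. Then $\alpha'=\mu-\chi_J$ with a probability measure $\mu$. As $p-1$ is even, \eqref{eq:kder} reads
\[
k_p(a,b)'=\frac{|b|^{p-1}}{(p-1)!}(\delta_a-\theta_{a,b}),\qquad
\theta_{a,b}(t)=\frac{(p-1)|a+b-t|^{p-2}}{|b|^{p-1}}\chi_{J(a,b)}(t),
\]
where $\theta_{a,b}$ is a probability density.

For $a\in[-2,2]$, let $B(a)$ be the set of those of the two numbers $2-a$ and $-2-a$ that have modulus at least $1$. This set is not empty. Let $\Theta(a,\cdot)$ be the average of $\theta_{a,b}$ over $b\in B(a)$. Then $\Theta$ is a Markov kernel on $[-2,2]$. If $t\in J$ and $t>a$, then $b=2-a$ lies in $B(a)$ and $\theta_{a,b}(t)\ge2\cdot4^{1-p}$. The case $t<a$ is symmetric. With $c=4^{1-p}$, we can therefore write
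\[
\Theta(a,\cdot)=c\chi_J+(1-c)\Theta_1(a,\cdot),
\]
where $\Theta_1$ is another Markov kernel on $[-2,2]$.

The positive measure $\sigma=\sum_{n\ge0}(1-c)^n\mu\Theta_1^n$ has mass $1/c$, and
\[
\sigma\Theta=\chi_J+(1-c)\sigma\Theta_1=\chi_J+\sigma-\mu.
\]
Hence $\alpha'=\sigma-\sigma\Theta$. Two integrable functions with the same derivative coincide, so
\[
\alpha=\int_{[-2,2]}\frac1{\#B(a)}\sum_{b\in B(a)}\frac{(p-1)!}{|b|^{p-1}}\,k_p(a,b)\,d\sigma(a).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:odd}
Let $p\ge3$ be odd, and let $\eta\in L^1(\R)$ be real.
\begin{enumerate}
\item[(i)] $\eta\in\Cc_{p,p-1}$ if and only if \eqref{eq:A} holds with some non-negative $h\in L^1(\R)$.
\item[(ii)] For $p-2<q<p-1$, $\eta\in\Cc_{p,q}$ if and only if there are numbers $c_j\ge0$ and intervals $J_j$ with $0<|J_j|\le1$ such that
\begin{equation}\label{eq:B}
\eta'\ge-\sum_jc_j\chi_{J_j}\qquad\text{and}\qquad\sum_jc_j|J_j|^{q-p+2}<\infty.
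\end{equation}
\item[(iii)] For $0<q\le p-2$, $\eta\in\Cc_{p,q}$ if and only if \eqref{eq:C} holds. In this case the measure $m$ can be chosen finite.
\end{enumerate}
\end{prop}

Condition \eqref{eq:A} is a one-sided form of Haj\l asz's inequality \cite{Haj}. Step 4 below is a one-sided version of the decomposition by level sets that produces atoms in Hardy spaces \cite{Coif}.

\begin{proof}
{\it Step 1: necessity.} Let $\eta=\int k_p(a,b)\,dm\in\Cc_{p,q}$ with $q\le p-1$. Put
\[
h=\frac1{(p-2)!}\int|b|^{p-2}\chi_{J(a,b)}\,dm(a,b),
\]
which is an integrable function. By \eqref{eq:kder}, we have $\eta'\ge-h$ and
\[
k_p(a,b;s)-k_p(a,b;t)\le(t-s)\frac{|b|^{p-2}}{(p-2)!},\qquad s<t.
\]
The left-hand side vanishes if neither $s$ nor $t$ lies in $J(a,b)$. Integration against $m$ therefore gives \eqref{eq:A}.

Next, cover each $J(a,b)$ by a bounded number of dyadic intervals $Q$ whose length lies between $\frac12\min\{|b|,1\}$ and $\min\{|b|,1\}$. Collecting terms, we get $h\le\sum_Qc_Q\chi_Q$, where
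\[
\sum_Qc_Q|Q|^d\le C\int|b|^{p-2+d}\,dm\qquad\text{for every }d\ge0.
\]
If $q>p-2$, the choice $d=q-p+2$ gives \eqref{eq:B}. If $q\le p-2$, we take $d=0$ and enlarge each $Q$ to the interval $[n,n+1)$ containing it. This gives \eqref{eq:C}.

{\it Step 2: sufficiency in} (iii). We begin with an observation that is used again in Step 4. Suppose that $\eta\in L^1(\R)$ and $\eta'\ge-g$ with $g\in L^1(\R)$. The function $\eta(t)+\int_{-\infty}^tg$ is non-decreasing, and it is bounded because $\eta$ is integrable. So $\eta$ has bounded variation. Put $I_n=[n-1,n+1]$, $\phi_n(t)=(1-|t-n|)_+$, and $M_n=\sup_{I_n}|\eta|$. Then
\begin{equation}\label{eq:loc}
\eta=\sum_{n\in\Z}\phi_n\eta,\qquad
\sum_{n\in\Z}M_n\le\sum_{n\in\Z}\bigg(\int_{I_n}|\eta|+|\eta'|(I_n)\bigg)<\infty.
\end{equation}
If \eqref{eq:C} holds, then $(\phi_n\eta)'\ge-(c_{n-1}+c_n+M_n)$. Thus $\eta$ is a combination of $I_n$-atoms with summable non-negative coefficients. By Lemma \ref{lem:atom}, $\eta$ is represented by a finite measure $m$ carried by $\{2\le|b|\le8\}$. Consequently, $\eta\in\Cc_{p,q}$ for every $q$.

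{\it Step 3: sufficiency in} (ii). Here $d=q-p+2\in(0,1)$. For each $j$, let $J_j=J_{j,0}\subset J_{j,1}\subset\dots\subset J_{j,l_j}=J_j^*$ be concentric intervals with $|J_{j,l}|=2^l|J_j|$ and $1\le|J_j^*|<2$. The difference $\chi_{J_{j,l}}/|J_{j,l}|-\chi_{J_{j,l-1}}/|J_{j,l-1}|$ is $|J_{j,l}|^{-1}$ times the derivative of a $J_{j,l}$-atom. Let $\gamma_j$ be the compactly supported function with
\[
\gamma_j'=c_j|J_j|\bigg(\frac{\chi_{J_j^*}}{|J_j^*|}-\frac{\chi_{J_j}}{|J_j|}\bigg).
\]
By telescoping and Lemma \ref{lem:atom}, $\gamma_j$ has a representation of cost at most
\[
Cc_j|J_j|\sum_{l\ge1}(2^l|J_j|)^{d-1}\le Cc_j|J_j|^d.
\]
Hence $\gamma=\sum_j\gamma_j\in\Cc_{p,q}$. Moreover, $(\eta-\gamma)'\ge-\sum_jc_j|J_j|\chi_{J_j^*}$ and $\sum_jc_j|J_j|<\infty$. So $\eta-\gamma$ satisfies \eqref{eq:C}, and Step 2 applies to it.

{\it Step 4: sufficiency in} (i). Taking $t=s+\eps$ in \eqref{eq:A}, dividing by $\eps$, and letting $\eps\to0$, we get $\eta'\ge-2h$. Hence $\eta$ has bounded variation, the singular part of $\eta'$ is non-negative, and \eqref{eq:loc} holds. We enlarge the exceptional null set $N$ in \eqref{eq:A} so that it contains all discontinuities of $\eta$.

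The function $\phi_n\eta$ satisfies \eqref{eq:A} with $h_n=(h+M_n)\chi_{I_n}$ in place of $h$. Indeed, if $s,t\in I_n$, we write
\[
\phi_n(s)\eta(s)-\phi_n(t)\eta(t)=\phi_n(s)\big(\eta(s)-\eta(t)\big)+\big(\phi_n(s)-\phi_n(t)\big)\eta(t).
\]
If exactly one of the two points lies in $I_n$, the left-hand side is at most $M_n(t-s)$, and otherwise it is zero. Also, $\sum_n\int h_n<\infty$. By homogeneity, it is enough to find a representation of cost at most $C$ under the additional assumptions that $\eta$ and $h$ vanish outside a closed interval $J$ of length $2$ and $\int h=1$.

For integers $l\ge0$, put
\[
E_l=\{t\notin N:2h(t)\le2^l\},\qquad\Omega_l=\R\setminus\overline{E_l}.
\]
The open sets $\Omega_l\subset J$ decrease, and $\sum_l2^l|\Omega_l|\le4$. By \eqref{eq:A}, the function $\eta(t)+2^lt$ is non-decreasing on $E_l$. We need three facts.
\begin{enumerate}
\item[(a)] The density of $\eta'$ is at least $-2^l$ almost everywhere outside $\Omega_l$. Indeed, almost every point of $\overline{E_l}$ is an accumulation point of $E_l$ at which $\eta$ is differentiable.
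\item[(b)] Every component $G$ of $\Omega_l$ satisfies $\eta'(\overline G)\ge-2^l|G|$. To see this, approximate the endpoints of $G$ by points of $E_l$. These lie outside $G$ and are points of continuity of $\eta$.
\item[(c)] A common endpoint of two components of $\Omega_l$ is an isolated point of $\overline{E_l}$. So it belongs to $E_l$ and carries no mass of $\eta'$.
\end{enumerate}

Consider the finite measure
\[
\sigma=\eta'+\chi_J+\sum_{l\ge0}2^l\chi_{\Omega_l}.
\]
Since $1+\sum_{0\le j<l}2^j=2^l$, fact (a) shows that $\sigma\ge0$. For the same reason, fact (b) shows that
\begin{equation}\label{eq:hall}
\sigma(\overline G)\ge2^l|G|+\sum_{j>l}2^j|\Omega_j\cap G|
\end{equation}
for every component $G$ of $\Omega_l$.

We claim that there are positive measures $\mu_{l,G}$, indexed by $l\ge0$ and the components $G$ of $\Omega_l$, such that $\mu_{l,G}$ is carried by $\overline G$, has mass $2^l|G|$, and $\sum_{l,G}\mu_{l,G}\le\sigma$. First fix $L$ and remove such measures from $\sigma$ successively for $l=L,L-1,\dots,0$. When the pair $(l,G)$ is reached, the mass already removed from $\overline G$ equals $\sum_{l<j\le L}2^j|\Omega_j\cap G|$, by (c). By \eqref{eq:hall}, mass at least $2^l|G|$ is left there, so the construction can continue. Now let $L\to\infty$ along a subsequence for which each of the countably many measures converges weakly on its compact interval. The masses and the inequalities for finite sums are preserved, which proves the claim.

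We have $\mu_{l,G}-2^l\chi_G=2^l\alpha_{l,G}'$ for a $G$-atom $\alpha_{l,G}$. The function $\alpha=\eta-\sum_{l,G}2^l\alpha_{l,G}$ vanishes outside $J$, and
\[
\alpha'=\sigma-\sum_{l,G}\mu_{l,G}-\chi_J\ge-1.
\]
So $\alpha$ is a $J$-atom. By Lemma \ref{lem:atom} with $q=p-1$, the function $\eta$ has a representation of cost at most $C\big(|J|+\sum_l2^l|\Omega_l|\big)\le6C$.
\end{proof}

\subsection{Even orders}

For an integrable function $\eta$ of bounded variation, let $v_+(t)$ and $v_-(t)$ be its positive and negative variations over $(-\infty,t]$. Then $\eta=v_+-v_-$ and $v_+(\infty)=v_-(\infty)$.

\begin{prop}\label{prop:even}
Let $p\ge4$ be even and $0<q\le p-1$. Let $\eta$ be a non-negative integrable function of bounded variation. If $q<p-1$, assume in addition that
\begin{equation}\label{eq:E}
\iint_{s<t}\frac{\big(v_-(t)-v_+(s)\big)_+}{(t-s)^{p+1-q}}\,ds\,dt<\infty.
\end{equation}
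Then $\eta\in\Cc_{p,q}$. If $q>p-2$, every element of $\Cc_{p,q}$ is of this kind.
\end{prop}

\begin{proof}
Put $\beta=p-1-q$. For $\beta>0$ and $x\le y$, we have
\begin{equation}\label{eq:beta}
\iint_{s<x,\ t\ge y}\frac{ds\,dt}{(t-s)^{2+\beta}}=\frac{(y-x)^{-\beta}}{\beta(\beta+1)}.
\end{equation}

We first represent indicator functions. The polynomial $Q(t)=\sum_{j=0}^{p-2}\binom{p-2+j}{j}t^j$ satisfies the classical identity
\[
(1-t)^{p-1}Q(t)+t^{p-1}Q(1-t)=1;
\]
its two terms are the probabilities that failures, respectively successes, are the first to reach the count $p-1$ in Bernoulli trials. Let $\kappa=\delta_0+Q'(a)\,da$ on $[0,1)$. Since $p$ is even, the identity says that
\[
\chi_{[0,1)}=(p-1)!\int\big(k_p(a,1-a)+k_p(1-a,a-1)\big)\,d\kappa(a).
\]
By scaling, $\chi_J$ has a representation of cost $C|J|^{-\beta}$ if $0<|J|\le1$. Cutting a longer interval into $\lceil|J|\rceil$ equal parts, we get cost at most $C(|J|^{-\beta}+|J|)$ for every bounded interval $J$, always with $|b|\le1$.

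For $0<\lambda<v_+(\infty)$, put $x_\lambda=\inf\{t:v_+(t)\ge\lambda\}$ and $y_\lambda=\inf\{t:v_-(t)\ge\lambda\}$. Then $x_\lambda\le y_\lambda$, and
\begin{gather*}
\eta=\int_0^{v_+(\infty)}\chi_{[x_\lambda,y_\lambda)}\,d\lambda,\\
\big(v_-(t)-v_+(s)\big)_+=|\{\lambda:s<x_\lambda,\ t\ge y_\lambda\}|.
\end{gather*}
The first formula gives $\int(y_\lambda-x_\lambda)\,d\lambda<\infty$. The second, with \eqref{eq:E} and \eqref{eq:beta}, gives $\int(y_\lambda-x_\lambda)^{-\beta}\,d\lambda<\infty$; for $\beta=0$ this is automatic. Integrating the representations of the indicators in $\lambda$, we obtain $\eta\in\Cc_{p,q}$.

Conversely, let $0\le\beta<1$ and $\eta=\int k_p(a,b)\,dm\in\Cc_{p,q}$. We have
\[
k_p(a,b)=\int_0^{|b|}\frac{(|b|-\ell)^{p-2}}{(p-2)!}\,\chi_{J_\ell}\,d\ell,
\]
where $J_\ell=[a,a+\ell)$ if $b>0$ and $J_\ell=[a-\ell,a)$ if $b<0$. Hence $\eta=\int\chi_{[x,y)}\,d\Pi(x,y)$ for a finite positive measure $\Pi$ on $\{x<y\}$, and
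\[
\int(y-x)^{-\beta}\,d\Pi=C\int|b|^q\,dm<\infty,
\]
because $\beta<1$. So $\eta$ is non-negative and of bounded variation, and $dv_-$ is dominated by the $y$-marginal of $\Pi$. For $s<t$, it follows that
\begin{align*}
v_-(t)-v_+(s)&=v_-(t)-v_-(s)-\eta(s)\\
&\le\Pi\{s<y\le t\}-\Pi\{x\le s<y\}\le\Pi\{s<x,\ y\le t\}.
\end{align*}
If $\beta>0$, this and \eqref{eq:beta} imply \eqref{eq:E}.
\end{proof}

\section{The main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $p\ge2$ be an integer.
\begin{enumerate}
\item[(i)] If $1<q\le p$, then $\Sc_{p,q}=\Cc_{p,q}$. More precisely, for every $(\M,\tau)$, every $H_0$, and every $V\in\Lc_q$, there is a positive measure $m$ on $\{0<|b|\le\|V\|\}$ such that
\begin{equation}\label{eq:model}
\eta_{p,H_0,V}=\int k_p(a,b)\,dm(a,b),\qquad\int|b|^q\,dm\le C_{p,q}\,\tau(|V|^q),
\end{equation}
where $C_{p,q}=\dfrac{p(p+1)(q+2)}{q^2(q-1)}$.
\item[(ii)] If $p$ is odd and $0<q\le p-1$, then $\Sc_{p,q}$ is the set of real functions $\eta\in L^1(\R)$ that satisfy \eqref{eq:A} when $q=p-1$, \eqref{eq:B} when $p-2<q<p-1$, and \eqref{eq:C} when $q\le p-2$. In the last case, every $\eta\in\Sc_{p,q}$ comes from a perturbation whose support projection has finite trace.
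\item[(iii)] If $p\ge4$ is even, then $\Sc_{p,p-1}$ is the set of all non-negative integrable functions of bounded variation. For $p-2<q<p-1$, the set $\Sc_{p,q}$ consists of those among them that satisfy \eqref{eq:E}.
\end{enumerate}
In each case, every element of $\Sc_{p,q}$ is the spectral shift function of a commuting pair $(H_0,V)$, $V\in\Lc_q$, in any prescribed algebra $(\M,\tau)$ that has no minimal projections and satisfies $\tau(I)=\infty$.
\end{thm}

\begin{thm}\label{thm:bounds}
Let $p\ge3$ and $V\in\Lc_p$, and put
\[
\Phi(\delta)=\frac1{p!}\,\tau\big[|V|^p-(|V|-\delta)_+^p\big].
\]
For every $H_0$, every Borel set $E$ of finite measure, and every $\delta>0$,
\[
\int_E|\eta_p(t)|\,dt\le\Phi(|E|),\qquad\int_\R|\eta_p(t+\delta)-\eta_p(t)|\,dt\le2\Phi(\delta).
\]
Both bounds are attained when $H_0=0$, $V\ge0$, and $E=[0,\delta]$.
\end{thm}

The proofs rest on three lemmas. They do not presuppose the existence of $\eta_p$, which follows from Lemma \ref{lem:model}.

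\begin{lemma}\label{lem:weight}
Let $p\ge2$ and $V\in\Lc_p$. Let $W$ be a polynomial with $W(1)=W'(1)=0$, and let $w$ be the polynomial $w(s)=s^p\big(s^{2-p}W(s)\big)''$. Then
\[
\int_0^1W(s)D_p(x,sx)\,ds=\int b^{p-2}\int_0^1w(v)e^{\ii x(a+vb)}\,dv\,d\zeta_{H_0,V}(a,b).
\]
\end{lemma}

\begin{proof}
The measure $|b|^{p-2}\zeta_{H_0,V}$ is finite by \eqref{eq:marg}. By \eqref{eq:zeta} with $y=vx$ and the substitution $s=uv$, the right-hand side equals
\begin{multline*}
\int_0^1\int_0^1w(v)(1-u)u^{p-2}D_p(x,uvx)\,du\,dv\\
=\int_0^1s^{p-2}\bigg(\int_s^1(v-s)v^{-p}w(v)\,dv\bigg)D_p(x,sx)\,ds.
\end{multline*}
By Taylor's formula at the point $1$, the inner integral is $s^{2-p}W(s)$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $p\ge2$, $1<q\le p$, and $V\in\Lc_q$. Then \eqref{eq:model} holds with a positive measure $m$ on $\{0<|b|\le\|V\|\}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:weight} with $W(s)=(1-s)^{p+1}$. A computation gives
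\[
w(s)=(1-s)^{p-1}P(s),\qquad P(s)=(p-1)(p-2)+4(p-2)s+6s^2.
\]
The coefficients of $P$ are non-negative. Hence $P(s)=\rho([0,s])$ for a positive measure $\rho$ on $[0,1)$ of mass $P(1)=p(p+1)$. By \eqref{eq:kint},
\[
b^p\int_u^1(1-v)^{p-1}e^{\ii x(a+vb)}\,dv=(p-1)!\,\widehat{k_p}\big(a+ub,(1-u)b;x\big),
\]
where the Fourier transform is taken in the last variable. Let $m_{H_0,V}$ be the image of the measure $b^{-2}\,d\zeta_{H_0,V}(a,b)\,d\rho(u)$ under the map $(a,b,u)\mapsto(a+ub,(1-u)b)$. Then Lemma \ref{lem:weight} becomes
\begin{equation}\label{eq:smooth}
\int\widehat{k_p}(a,b;x)\,dm_{H_0,V}=\frac1{(p-1)!}\int_0^1(1-s)^{p+1}D_p(x,sx)\,ds.
\end{equation}
By \eqref{eq:marg}, and because $q>1$,
\begin{equation}\label{eq:cost}
\int|b|^q\,dm_{H_0,V}\le p(p+1)\int|b|^{q-2}\,d\zeta_{H_0,V}=\frac{p(p+1)}{q(q-1)}\,\tau(|V|^q).
\end{equation}

It remains to lower the exponent in \eqref{eq:smooth} from $p+1$ to $p-1$. For $0<r\le1$, put $m_r=m_{H_0+(1-r)V,\,rV}$. For this pair, $D_p(x,sx)$ is replaced by $r^pD_p(x,(1-r+rs)x)$. After a change of variable, \eqref{eq:smooth} gives
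\[
\int\widehat{k_p}(a,b;x)\,dm_r=\frac{r^{-2}}{(p-1)!}\int_{1-r}^1(1-s)^{p+1}D_p(x,sx)\,ds.
\]
The family $m_r$ is Borel in $r$. Indeed, for even $N\ge p$, the measures $b^{N-2}\zeta_{H_0+(1-r)V,\,rV}$ are weakly continuous in $r$ by \eqref{eq:zeta}. We may therefore define
\[
m=m_1+2\int_0^1m_r\,\frac{dr}r.
\]
By \eqref{eq:cost} and the equality $1+2\int_0^1r^{q-1}\,dr=(q+2)/q$, we have $\int|b|^q\,dm\le C_{p,q}\tau(|V|^q)$. Since $|b|\le\|V\|$ almost everywhere with respect to $m$, the function $\int k_p(a,b)\,dm$ is integrable. Finally,
\[
1+2\int_{1-s}^1r^{-3}\,dr=(1-s)^{-2},
\]
so the Fourier transform of this function is the right-hand side of \eqref{eq:FT}.
\end{proof}

The second formula of the next lemma is the differentiated form of the recursion in \cite{DS,Sk}.

\begin{lemma}\label{lem:rec}
Let $p\ge3$, $V\in\Lc_p$, and $\zeta=\zeta_{H_0,V}$. Then
\begin{equation}\label{eq:rough}
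\eta_p=\int k_{p-2}(a,b)\,d\zeta(a,b).
\end{equation}
If $V\in\Lc_{p-1}$, then
\begin{equation}\label{eq:rec}
\eta_p'=\int\frac{b^{p-3}}{(p-3)!}\,\delta_a\,d\zeta(a,b)-\eta_{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $W(s)=(1-s)^{p-1}$, we have $w(s)=(p-1)(p-2)(1-s)^{p-3}$. So \eqref{eq:rough} follows from Lemma \ref{lem:weight}, \eqref{eq:FT}, and \eqref{eq:kint}. To obtain \eqref{eq:rec}, we differentiate \eqref{eq:rough} with the help of \eqref{eq:kder}. For $p\ge4$, the second term is identified by \eqref{eq:rough} in order $p-1$. For $p=3$, the equality $\int\delta_{a+b}\,d\zeta=\eta_2$ follows from \eqref{eq:FT} and from \eqref{eq:zeta} with $n=2$ and $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1.} We show that $\Cc_{p,q}\subset\Sc_{p,q}$ for all $0<q\le p$. Let $\eta=\int k_p(a,b)\,dm\in\Cc_{p,q}$. The measure $m$ is $\sigma$-finite. Take $\M=L^\infty(m)$ with the trace given by $m$, and let $H_0$ and $V$ be the multiplications by $a$ and $b$. Then $V\in\Lc_q$. By the scalar Taylor formula and \eqref{eq:kint}, $\eta_{p,H_0,V}=\eta$. If $m$ is finite, the support projection of $V$ has finite trace.

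An algebra with no minimal projections and $\tau(I)=\infty$ contains a normal, trace preserving, possibly non-unital copy of $L^\infty(0,\infty)$. The measure $m$ is the image of the Lebesgue measure on $(0,m(\R^2))$ under a Borel map. So the same pair, extended by zero, can be realized in any such algebra.

{\it Step 2.} For $q>1$, Lemma \ref{lem:model} gives the opposite inclusion and proves (i). Together with Propositions \ref{prop:odd} and \ref{prop:even}, this also proves (iii), and (ii) for $q>1$.

{\it Step 3.} Let $p$ be odd and $0<q\le1$. By Step 1 and Proposition \ref{prop:odd} (iii), it remains to check that $\eta_p$ satisfies \eqref{eq:C} whenever $V\in\Lc_1$. For $p\ge5$, this follows from Step 2 with $q=2$, because $\Lc_1\subset\Lc_2$.

For $p=3$, formula \eqref{eq:rec} gives $\eta_3'\ge-\eta_2$. For $g(t)=e^{\ii xt}$ with $x\ne0$, the trace formula of order $2$ applied to $f=g/(\ii x)$ reads
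\[
\int_\R g'(t)\eta_2(t)\,dt=\int_0^1\tau\big[V\big(g(H_0+sV)-g(H_0)\big)\big]\,ds.
\]
By Fourier inversion, the same holds for $g\in C_c^\infty(\R)$. The right-hand side is at most $2\tau(|V|)\sup|g|$ in modulus, so $\eta_2$ has bounded variation. As in \eqref{eq:loc}, $\sum_n\sup_{I_n}|\eta_2|<\infty$, which gives \eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Up to sign, translation, and reflection, the spline $k_{p-2}(a,b)$ coincides almost everywhere with $k_{p-2}(0,|b|)$. The latter vanishes on $(-\infty,0)$ and is non-negative and non-increasing on $[0,\infty)$. Therefore
\begin{gather*}
\int_E|k_{p-2}(a,b;t)|\,dt\le\int_0^{|E|}k_{p-2}(0,|b|;t)\,dt,\\
\int_\R|k_{p-2}(a,b;t+\delta)-k_{p-2}(a,b;t)|\,dt=2\int_0^\delta k_{p-2}(0,|b|;t)\,dt.
\end{gather*}
By \eqref{eq:marg}, for $t>0$,
\begin{align*}
\int k_{p-2}(0,|b|;t)\,d\zeta&=\int_t^\infty\frac{(b-t)^{p-3}}{(p-3)!}\,\tau[(|V|-b)_+]\,db\\
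&=\frac{\tau[(|V|-t)_+^{p-1}]}{(p-1)!}=\eta_{p,0,|V|}(t).
\end{align*}
The integral of this function over $[0,\delta]$ is $\Phi(\delta)$. Both bounds now follow from \eqref{eq:rough}. They are equalities for $\eta_{p,0,|V|}$ and $E=[0,\delta]$, since this function vanishes on $(-\infty,0)$ and is non-negative and non-increasing on $(0,\infty)$.
\end{proof}

\begin{remark}
The first bound of Theorem \ref{thm:bounds} says that $|\eta_{p,H_0,V}|$ is weakly majorized by $\eta_{p,0,|V|}$. By the Hardy--Littlewood--P\'olya theorem,
\[
\int_\R\Psi(|\eta_{p,H_0,V}(t)|)\,dt\le\int_\R\Psi(\eta_{p,0,|V|}(t))\,dt
\]
for every convex $\Psi\ge0$ on $[0,\infty)$ with $\Psi(0)=0$. This is the form in which the case $p=1$, $\M=\BH$ appears in \cite{HS}. The choice $\Psi(x)=x$ gives the bound $\tau(|V|^p)/p!$ proposed in \cite{Kop}.
\end{remark}

\begin{remark}
For odd $p$ and $V\in\Lc_{p-1}$, the recursion \eqref{eq:rec} shows that $\eta_p'$ has an integrable lower bound. Condition \eqref{eq:A} is strictly stronger. Indeed, Koskela and Saksman \cite{KS} proved that the two-sided inequality $|\eta(s)-\eta(t)|\le|t-s|(h(s)+h(t))$ holds with some $h\in L^1(\R)$ exactly when $\eta'$ lies in the real Hardy space $H^1(\R)$. Thus, for real $\eta\in L^1(\R)$, both $\eta$ and $-\eta$ belong to $\Sc_{p,p-1}$ if and only if $\eta'\in H^1(\R)$. In particular, there are absolutely continuous functions of compact support that are not third order spectral shift functions of any Hilbert--Schmidt perturbation.
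\end{remark}

\begin{remark}
For odd $p$, the classes $\Sc_{p,q}$ with $q\le p-2$ coincide. For even $p$, the classes with $1<q\le p$ are pairwise distinct. To see this, let $\eta=\sum_jc_j\chi_{J_j}$, where $c_j\ge0$ and the intervals $J_j$ have length at most $1$ and mutual distances at least $1$. The splines are non-negative, so in any representation of $\eta$ almost every spline is supported in a single $\overline{J_j}$. The cost is then at least $p!\sum_jc_j|J_j|^{q-p+1}$. Combined with the representation of indicators in the proof of Proposition \ref{prop:even}, this shows that $\eta\in\Sc_{p,q}$ if and only if the last sum is finite. We do not know whether the equality $\Sc_{p,q}=\Cc_{p,q}$ persists at $q=1$ for even $p\ge4$.
\end{remark}

\end{document}
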